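\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,top=24mm,bottom=24mm,left=26mm,right=26mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\y}{\widehat{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RK}{\mathbf{R}^{\mathrm{K}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Braiding Operator via Pentagon Identity]{Braiding Operator via Pentagon Identity and Trinomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hikami and Inoue on the braiding operator of a quantum cluster algebra.
The braid relation follows from four uses of one form of the pentagon identity, together with a reflection symmetry.
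The Kashaev matrix is obtained without the cyclic dilogarithm: the operator specializes to a matrix of $q$-trinomial coefficients, and at a root of unity one reduces its indices modulo~$N$.
\end{abstract}

\maketitle

\section{Introduction}

The volume conjecture~\cite{Kas97} predicts that the Kashaev invariant of a hyperbolic knot~$K$ satisfies $\frac{2\pi}{N}\log|\langle K\rangle_N|\to\Vol(S^3\setminus K)$ as $N\to\infty$.
This invariant is a value of the colored Jones polynomial~\cite{MM}.
It was first built~\cite{Kas95} from a solution of the braid relations
\begin{equation}\label{braid}
  \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
  \qquad
  \sigma_i\sigma_j=\sigma_j\sigma_i \quad (|i-j|>1).
\end{equation}
In the conventions of~\cite{HI}, that solution is the $N^2\times N^2$ matrix
\begin{equation}\label{RK}
  (\RK)^{i,j}_{k,\ell}
  =\frac{N\,\omega^{-1+i-k}\,\vartheta^{i,j}_{k,\ell}}
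  {(\omega)_{[i-j]}\,(\zeta)_{[j-\ell]}\,(\omega)_{[\ell-k-1]}\,(\zeta)_{[k-i]}} .
\end{equation}
Here $\omega=\zeta^{-1}=\E^{2\pi\I/N}$, $(x)_m=\prod_{a=1}^m(1-x^a)$, and $[m]\in\{0,\dots,N-1\}$ is the residue of~$m$.
The factor $\vartheta^{i,j}_{k,\ell}$ is $1$ if the four residues in the denominator add up to $N-1$, and is $0$ otherwise.

Hikami and Inoue~\cite{HI} connected this matrix with a sequence of four cluster mutations, which they had identified with an ideal octahedron in~\cite{HI13}.
Their theorem concerns an operator $\cR_i$ made of four quantum dilogarithms, and it has three parts.
\begin{enumerate}
\item[(i)] Conjugation by $\cR_i$ is the $q$-deformed sequence of mutations.
\item[(ii)] The operators $\cR_i$ satisfy~\eqref{braid}.
\item[(iii)] As $q^2\to\zeta$, the operator reduces to $\RK$ up to a scalar and a diagonal gauge transformation, and the limit satisfies~\eqref{braid}.
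\end{enumerate}

Essentially the same operator occurs in~\cite{Fad,Kas00}, and several proofs of~(ii) are known.
The one in~\cite{HI} is a calculation of twenty steps.
Kashaev~\cite{Kas96} derives the Yang--Baxter equation for a four-factor product from eight pentagon relations.
Bytsko and Teschner~\cite{BT} use the coproduct of the modular double.
Chicherin and Derkachov~\cite{CD} use the star-triangle relation for a solution with spectral parameters, and then send these parameters to infinity.
Part~(iii) is obtained in~\cite{HI} from the asymptotics of~\cite{BR}, a Fourier transform of the multivalued cyclic dilogarithm, and a singular limit.
The recent works~\cite{MR,McP} also reach $\RK$ as a degenerate limit of four cyclic dilogarithms.

In this article we prove all three parts by short computations.
For~(ii), we write the pentagon identity as a relation of braid type.
Four applications bring $\cR_1\cR_2\cR_1$ to a form that is symmetric in $1$ and $2$.
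Moving factors by such relations is the idea of~\cite{Kas96,CD}; here no auxiliary solution or limit is needed, and the symmetry removes half of the moves.
For~(iii), we specialize a parameter of the representation \emph{before} $q^2$ approaches~$\zeta$.
The matrix elements become $q$-trinomial coefficients, so the root of unity can simply be substituted.
The cutoff $\vartheta$ then says that an addition in base $N$ has no carry, as in the $q$-Lucas theorem~\cite{Oli}.
Trinomial matrices of this type are known from the Lawrence representations~\cite{Mar} (see also~\cite{Kos}), but we are not aware of this derivation of~$\RK$.
For~(i) we only apply the standard factorization of a mutation~\cite{FG,KN}.
The proofs take from the literature just the basic properties of the quantum dilogarithm listed in Appendix~\ref{app:dilog}.

Section~\ref{sec:operator} defines the operator and states (i) and~(ii), which are proved in Appendices~\ref{app:ad} and~\ref{app:braid}.
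Section~\ref{sec:matrix} treats~(iii), with the braid relation of the limit proved in Appendix~\ref{app:T}.
At the end of that section we check that the order of limits used in~\cite{HI} gives the same matrix.

\section{Cluster Algebra and Braiding Operator}\label{sec:operator}

\subsection{Quantum Cluster Algebra}

Fix $b$ with $\Re b>0$ and $\Im b\ge0$, and put $q=\E^{\pi\I b^2}$.
Given a skew-symmetric integer matrix $\mathbf{B}=(b_{jk})$, take self-adjoint operators satisfying the Weyl form of
\begin{equation}\label{comm}
  [\y_k,\y_j]=\frac{\I}{2\pi}\,b_{jk},
\end{equation}
and let $Y_k=\E^{2\pi b\y_k}$.
The quantum mutation $\mu_k^q$ changes the signs of the $k$-th row and column of~$\mathbf{B}$, and adds $\frac12(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)$ to every other entry~$b_{ij}$.
It replaces $Y_k$ by $Y_k^{-1}$, and for $j\ne k$ it replaces $Y_j$ by
\begin{equation}\label{mutation}
  Y_j(1+qY_k),\qquad Y_j,\qquad Y_j(1+qY_k^{-1})^{-1}
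\end{equation}
according as $b_{kj}=-1,0,1$.
No other value of $b_{kj}$ will occur.
At $q=1$ this is the classical mutation of $y$-variables.

\subsection{Braiding Operator}

For $n$ strands, $\mathbf{B}$ has size $3n+1$, and its positive entries are
\[
  b_{3i-2,3i-1}=b_{3i-1,3i+1}=b_{3i+1,3i}=b_{3i,3i-2}=1\qquad(1\le i\le n).
\]
The sums $\y_{3i-1}+\y_{3i}$ are central, and we give them a common value,
\begin{equation}\label{center}
  \y_{3i-1}+\y_{3i}=c\in\mathbb{R}.
\end{equation}
With $s_{j,k}$ the transposition of two labels, the operators of~\cite{HI} are
\begin{align}
  \mathsf{R}^q_i
  &=s_{3i,3i+2}\,s_{3i-1,3i+2}\,s_{3i,3i+3}\,
    \mu^q_{3i+1}\,\mu^q_{3i-1}\,\mu^q_{3i+3}\,\mu^q_{3i+1},
  \label{Rq}\\
  \cR_i
  &=\Phi(\y_{3i+1})\,\Phi(\y_{3i-1})\,\Phi(\y_{3i+3})\,
    \Phi(\y_{3i+1})^{-1}\,\theta(c+\y_{3i+1}),
  \label{R}
\end{align}
for $1\le i<n$.
The quantum dilogarithm $\Phi$ and the Gaussian $\theta$ are defined in Appendix~\ref{app:dilog}.
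At $q=1$, \eqref{Rq} is the octahedral operator of~\cite{HI13}.

Part~(i) of the theorem is the identity
\begin{equation}\label{adjoint}
  \mathsf{R}^q_i(\boldsymbol{Y})=\cR_i\,\boldsymbol{Y}\,\cR_i^{-1}
\end{equation}
in the skew field generated by $\boldsymbol{Y}=(Y_1,\dots,Y_{3n+1})$.
Part~(ii) consists of the identities of bounded operators
\begin{equation}\label{braidR}
  \cR_i\cR_{i+1}\cR_i=\cR_{i+1}\cR_i\cR_{i+1},
  \qquad
  \cR_i\cR_j=\cR_j\cR_i\quad(|i-j|>1).
\end{equation}

Both proofs use a slightly different form of~\eqref{R}.
Write
\[
  \Phi_{\pm k}=\Phi(\pm\y_k),\qquad \theta_k=\theta(\y_k),\qquad L_k=\E^{-2\pi\I c\y_k}.
\]
By~\eqref{theta} and~\eqref{comm},
\begin{equation}\label{Rshort}
  \cR_1=\E^{-\pi\I c^2}\,\Phi_4\Phi_2\Phi_6\Phi_{-4}L_4,
  \qquad
  L_k\,\y_j\,L_k^{-1}=\y_j+c\,b_{jk},
\end{equation}
and $\cR_{i+1}$ arises from $\cR_i$ by raising all labels by~$3$.

\section{Braiding Matrix}\label{sec:matrix}

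\subsection{Braiding Matrix at Generic $q$}

Put $Q=q^2$ and assume $|Q|<1$.
As in~\cite{HI}, part~(iii) concerns the case $c=0$, with the $\overline{q}$-dependent factor of~\eqref{product} omitted.
That factor commutes with all the~$Y_k$.
The operator is then
\begin{equation}\label{Rprod}
  \cR_1=\frac{1}{(-qY_4;Q)_\infty}\,\frac{1}{(-qY_2;Q)_\infty}\,
        \frac{1}{(-qY_6;Q)_\infty}\,\frac{1}{(-qY_4^{-1};Q)_\infty}.
\end{equation}
Give each strand a basis $\ket{k}$, $k\in\mathbb{Z}$, with $X\ket{k}=\ket{k-1}$ and $Z\ket{k}=Q^{-k}\ket{k}$.
We represent the $Y$-variables by
\begin{equation}\label{rep}
  -qY_{3i-1}=\alpha X_i,\qquad
  -qY_{3i}=\beta X_i^{-1},\qquad
  -qY_{3i+1}=\kappa Z_iZ_{i+1}^{-1},
\end{equation}
where $Z_0=Z_{n+1}=1$.
The condition $c=0$ gives $\alpha\beta=Q$.

For the matrix element from $\ket{k,\ell}$ to $\ket{i,j}$, set
\begin{equation}\label{rst}
  r=k-i,\qquad s=j-\ell,\qquad t=i-j,\qquad m=r+s+t=k-\ell .
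\end{equation}
The outer factors of~\eqref{Rprod} are diagonal, and we expand the inner ones by~\eqref{euler}.
For $\kappa\notin Q^{\mathbb{Z}}$, the matrix element vanishes unless $r,s\ge0$, in which case
\[
  \langle i,j|\cR_1\ket{k,\ell}
  =\frac{\alpha^r\beta^s}{(\kappa Q^{-t};Q)_\infty\,(Q)_r\,(Q)_s\,(Q^{m+1}/\kappa;Q)_\infty}.
\]
Suppose that $k\ge\ell$.
Multiply by the scalar $(\kappa;Q)_\infty(Q/\kappa;Q)_\infty$ and let $\kappa\to1$.
Then
\[
  \frac{(Q/\kappa;Q)_\infty}{(Q^{m+1}/\kappa;Q)_\infty}\to(Q)_m,
  \qquad
  \frac{(\kappa;Q)_\infty}{(\kappa Q^{-t};Q)_\infty}\to
  \begin{cases}1/(Q^{-1})_t,&t\ge0,\\ 0,&t<0.\end{cases}
\]
The normalized operator therefore tends to a finite sum,
\begin{equation}\label{T}
  \T\ket{k,\ell}=\sum_{\substack{r,s,t\ge0\\ r+s+t=k-\ell}}C_{r,s,t}\,\ket{k-r,\ell+s},
  \qquad
  C_{r,s,t}=\frac{\alpha^r\beta^s\,(Q)_{r+s+t}}{(Q)_r\,(Q)_s\,(Q^{-1})_t}.
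\end{equation}
Since $(Q^{-1})_t=(-1)^tQ^{-t(t+1)/2}(Q)_t$, the coefficient $C_{r,s,t}$ is a monomial times a $Q$-trinomial coefficient.
With $\beta$ fixed and $\alpha=Q/\beta$, it is a Laurent polynomial in~$Q$.

Let $W_n$ be the span of the vectors $\ket{k_1,\dots,k_n}$ with $k_1\ge\dots\ge k_n$, and let $\T_i$ be $\T$ acting on the strands $i$ and $i+1$.
The operators $\T_i$ preserve $W_n$, because $k\ge k-r\ge\ell+s\ge\ell$ in~\eqref{T}.
On $W_n$ they satisfy
\begin{equation}\label{braidT}
  \T_i\T_{i+1}\T_i=\T_{i+1}\T_i\T_{i+1},
\end{equation}
as we show in Appendix~\ref{app:T}.

\subsection{Braiding Matrix at Root of Unity}\label{sec:root}

Fix $\beta$ with $\beta^N=1$, and let $Q\to\zeta$, so that $\alpha^N=1$ in the limit.
Let $\pi:W_n\to(\mathbb{C}^N)^{\otimes n}$ be the surjection that reduces all indices modulo~$N$.
We claim that
\begin{equation}\label{main}
  \pi\circ\T\big|_{Q=\zeta}=\K\circ\pi,
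  \qquad
  \K=\omega\,(\mathbf{D}\otimes\mathbf{D})\,\RK\,(\mathbf{D}\otimes\mathbf{D})^{-1},
\end{equation}
where $\mathbf{D}=\operatorname{diag}(1,\beta,\dots,\beta^{N-1})$.
In particular, the choice $\beta=1$ gives $\omega\RK$ itself.

For an integer $a$, write $a=Na_1+a_0$ with $a_0=[a]$.
We have $[\ell-k-1]=N-1-m_0$ and
\begin{equation}\label{N}
  (\omega)_{N-1-m_0}\,(\zeta)_{m_0}=(\omega)_{N-1}=N.
\end{equation}
Hence~\eqref{RK} gives
\begin{equation}\label{K}
  \K^{i,j}_{k,\ell}=
  \begin{cases}
    \dfrac{\alpha^{r_0}\beta^{s_0}\,(\zeta)_{m_0}}{(\zeta)_{r_0}(\zeta)_{s_0}(\omega)_{t_0}},
      &\text{if } r_0+s_0+t_0=m_0,\\[2ex]
    0,&\text{otherwise.}
  \end{cases}
\end{equation}

Put $\varepsilon=N(1-Q^N)$.
In a product $(Q^{\pm1})_a$, separate the factors whose exponent is divisible by~$N$.
As $Q\to\zeta$, this gives
\[
  (Q^{\pm1})_a\sim a_1!\,(\pm\varepsilon)^{a_1}\,(\zeta^{\pm1})_{a_0}.
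\]
If $r_0+s_0+t_0\ne m_0$, then $r_1+s_1+t_1<m_1$, and so $C_{r,s,t}\to0$.
Otherwise $r_1+s_1+t_1=m_1$, and
\[
  C_{r,s,t}\to(-1)^{t_1}\frac{m_1!}{r_1!\,s_1!\,t_1!}\;\K^{i,j}_{k,\ell}.
\]
The map $\pi$ adds up the terms of~\eqref{T} that have the same $r_0,s_0,t_0$, and
\[
  \sum_{r_1+s_1+t_1=m_1}(-1)^{t_1}\frac{m_1!}{r_1!\,s_1!\,t_1!}=(1+1-1)^{m_1}=1 .
\]
This proves~\eqref{main}.

The entries of~\eqref{braidT} are Laurent polynomials in $Q$, so that identity persists at $Q=\zeta$.
Since $\pi$ is surjective, $\K$ and hence $\RK$ satisfy~\eqref{braid}.
This completes the proof of~(iii).

\subsection{Order of Limits}

The two limits are taken in the opposite order in~\cite{HI}.
The proof above does not depend on that procedure, but it is easy to see that the outcome is the same.
For $|x|<1$, define with principal branches
\[
  \Delta(x)=(1-x^N)^{1/N},\qquad
  f(x)=\Delta(x)^{\frac{1-N}{2}}\prod_{a=1}^{N-1}(1-\zeta^ax)^{a/N}.
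\]
In~\cite{HI}, four divergent exponentials are formally split off from~\eqref{Rprod} as $Q\to\zeta$.
The regular part is defined there to be the remaining factor,
\[
  \mathbf{R}=f(\kappa'\,\mathbf{Z}\otimes\mathbf{Z}^{-1})\,
  f(\alpha\delta\,\mathbf{X}\otimes\mathbf{1})\,
  f(\beta\delta\,\mathbf{1}\otimes\mathbf{X}^{-1})\,
  f(\zeta\kappa^{-1}\,\mathbf{Z}^{-1}\otimes\mathbf{Z}).
\]
Here $\mathbf{X},\mathbf{Z}$ are the reductions of $X,Z$ modulo~$N$, and
$\delta=\Delta(1/\kappa)$, $\kappa'=\kappa\,\Delta(\alpha\delta)\,\Delta(\beta\delta)$.
Our $\alpha,\kappa,\beta$ are called $\kappa_2,\kappa_4,\kappa_6$ in that paper.

Take $\alpha,\beta$ as in Section~\ref{sec:root} and $\kappa>1$, so that $\kappa'=1/\kappa$.
The definition of $f$ gives $(1-x)f(x)=\Delta(x)f(\zeta x)$.
Comparing Taylor coefficients in this relation, and iterating it, we obtain
\[
  f(x)=\sum_{a=0}^{N-1}\frac{x^a}{(\zeta)_a}+O(x^N),
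  \qquad
  f(\omega^ax)=f(x)\,\frac{\Delta(x)^a}{(\omega x;\omega)_a}.
\]
Apply the first formula to the inner factors of $\mathbf{R}$ and the second to the outer ones.
With $u=[\ell-k-1]$, we get as $\kappa\downarrow1$
\begin{equation}\label{other}
  \mathbf{R}^{i,j}_{k,\ell}\sim f(1/\kappa)^2\,
  \frac{\alpha^{r_0}\beta^{s_0}\,\delta^{\,r_0+s_0+t_0+u}}
  {(\zeta)_{r_0}(\zeta)_{s_0}(\omega)_{t_0}(\omega)_u}.
\end{equation}
The exponent of $\delta$ is congruent to $-1$ modulo~$N$.
It takes its least value $N-1$ exactly when $\vartheta^{i,j}_{k,\ell}=1$.
By~\eqref{N} and~\eqref{K}, therefore,
\[
  N\,\delta^{1-N}f(1/\kappa)^{-2}\,\mathbf{R}\longrightarrow\K .
\]

Two points should be noted when comparing with the formula printed in~\cite{HI}.
First, $\kappa$ tends to $1$ from below there, and other determinations of the small roots $\Delta(1/\kappa)$ and $\Delta(\kappa')$ are used.
Apart from a common factor, this only inserts powers of $\omega^{r_0},\omega^{s_0},\omega^{t_0},\omega^{u}$ in~\eqref{other}, that is, diagonal matrices on the two sides.
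The printed limit is a multiple of $(\mathbf{Z}^{-1}\otimes\mathbf{1})\RK(\mathbf{1}\otimes\mathbf{Z})$.

Second, $\alpha$ and $\beta$ are left free there.
For general values, the same argument gives~\eqref{other} up to a common factor, with $\delta^{t_0}$ replaced by $\Delta(\kappa')^{t_0}$, where
$\Delta(\kappa')^N=(\alpha^N+\beta^N-1)\delta^N+O(\delta^{2N})$.
The factor $\alpha^{r_0}\beta^{s_0}$ then survives in the limit, and so the printed formula should be read with $\alpha^N=\beta^N=1$.

\appendix

\section{Quantum Dilogarithm}\label{app:dilog}

Faddeev's function is the meromorphic continuation of
\[
  \Phi(z)=\exp\left(-\frac14\int_{\mathbb{R}+\I0}
  \frac{\E^{-2\I zw}}{\sinh(bw)\sinh(w/b)}\,\frac{dw}{w}\right).
\]
We use the following facts from~\cite[\S2]{Kas00} and~\cite{FKV}, where $1/\Phi$ is denoted by~$e_b$.
Both $\Phi$ and $1/\Phi$ are bounded on~$\mathbb{R}$, and
\begin{gather}
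  \Phi(z\pm\I b)=(1+q^{\pm1}\E^{2\pi bz})^{\pm1}\,\Phi(z),
  \label{difference}\\
  \theta(z):=\Phi(z)\Phi(-z)=\theta(0)\,\E^{-\pi\I z^2}.
  \label{theta}
\end{gather}
If $\Im b^2>0$ and $\overline{q}=\E^{-\pi\I/b^2}$, then
\begin{equation}\label{product}
  \Phi(z)=\frac{(-\overline{q}\,\E^{2\pi z/b};\overline{q}^{\,2})_\infty}{(-q\,\E^{2\pi bz};q^2)_\infty},
\end{equation}
where $(x;Q)_m=\prod_{a=0}^{m-1}(1-xQ^a)$.
Euler's expansion of the second factor is
\begin{equation}\label{euler}
  \frac{1}{(x;Q)_\infty}=\sum_{r\ge0}\frac{x^r}{(Q)_r}.
\end{equation}
Finally, a self-adjoint Heisenberg pair with $[\widehat{x},\widehat{p}\,]=\frac{\I}{2\pi}$ satisfies the pentagon identity~\cite{FK,FKV}
\[
  \Phi(\widehat{x})\,\Phi(\widehat{p})=\Phi(\widehat{p})\,\Phi(\widehat{x}+\widehat{p})\,\Phi(\widehat{x}).
\]

Multiply the pentagon identity on the right by $\Phi(-\widehat{x})$, and use
$\theta(\widehat{x})\,\widehat{p}\;\theta(\widehat{x})^{-1}=\widehat{x}+\widehat{p}$.
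The result is the relation of braid type that we need,
\begin{equation}\label{star}
  \Phi(\widehat{x})\,\Phi(\widehat{p})\,\Phi(-\widehat{x})
  =\Phi(\widehat{p})\,\theta(\widehat{x})\,\Phi(\widehat{p}).
\end{equation}

\section{Proof of~\eqref{adjoint}}\label{app:ad}

As usual, $\Ad\Phi_k$ denotes the automorphism of the skew field given by
\[
  \Phi_k\,Y_j\,\Phi_k^{-1}=Y_j\,\Phi(\y_k+\I b\,b_{jk})\,\Phi(\y_k)^{-1},
\]
whose right-hand side is rational by~\eqref{difference}.
Let $\tau_k$ be the linear change that replaces $\y_k$ by $-\y_k$, and $\y_j$ by $\y_j+\y_k$ whenever $b_{kj}=1$.
By bilinearity, the new variables satisfy~\eqref{comm} for the mutated matrix.
When $b_{kj}=1$ we have $\E^{2\pi b(\y_j+\y_k)}=q^{-1}Y_jY_k$.
Comparing~\eqref{difference} with~\eqref{mutation}, we thus recover the factorization of~\cite{FG},
\[
  \mu^q_k(\boldsymbol{Y})=\Ad\Phi_k\bigl(\E^{2\pi b\,\tau_k\y}\bigr).
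\]
The formulas~\eqref{mutation} are rational, so they commute with automorphisms.
A sequence of mutations is therefore the composite of the maps $\tau_k$, followed by conjugation by the product of the corresponding dilogarithms, written from left to right.

It suffices to take $i=1$.
Only the positions $2,\dots,6$ change, and with~\eqref{center} we find
\[
\begin{array}{c|c|ccccc}
  \text{step}&\text{factor}&\y_2&\y_3&\y_4&\y_5&\y_6\\ \hline
  \tau_4&\Phi_4&\y_2&\y_3+\y_4&-\y_4&\y_4+\y_5&\y_6\\
  \tau_6&\Phi_6&\y_2&\y_3+\y_4+\y_6&-\y_4&\y_4+c&-\y_6\\
  \tau_2&\Phi_2&-\y_2&\y_4+\y_6+c&-\y_4&\y_2+\y_4+c&-\y_6\\
  \tau_4&\Phi_{-4}&-\y_2&\y_6+c&\y_4&\y_2+c&-\y_6\\
  s_{3,5}s_{2,5}s_{3,6}& &\y_2+c&\y_3-c&\y_4&\y_5-c&\y_6+c
\end{array}
\]
By~\eqref{Rshort}, the last row is $L_4\,\y\,L_4^{-1}$.
Hence $\mathsf{R}^q_1(\boldsymbol{Y})=\Ad(\Phi_4\Phi_6\Phi_2\Phi_{-4}L_4)(\boldsymbol{Y})$.
Since $\Phi_2$ and $\Phi_6$ commute, this is~\eqref{adjoint}.

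\section{Proof of Braid Relation~\eqref{braidR}}\label{app:braid}

For $|i-j|>1$, the variables in $\cR_i$ commute with those in~$\cR_j$.
For the other relation we may take $i=1$.
The variables involved satisfy $\y_5+\y_6=c$, and their only nonzero commutators are
\[
  [\y_4,\y_2]=[\y_4,\y_6]=[\y_5,\y_4]=[\y_7,\y_9]=[\y_7,\y_5]=[\y_6,\y_7]=\frac{\I}{2\pi}.
\]
The reflection $2\leftrightarrow9$, $4\leftrightarrow7$, $5\leftrightarrow6$ preserves these relations and exchanges $\cR_1$ with~$\cR_2$.
It is therefore enough to derive from them a reflection-invariant expression for $\cR_1\cR_2\cR_1$.

From~\eqref{Rshort} we have $L_4\Phi_5=\Phi_{-6}L_4$ and $L_7\Phi_6=\Phi_{-5}L_7$.
We use these two rules, reorder commuting factors, and apply~\eqref{star} to each underlined triple:
\begin{align*}
  \E^{3\pi\I c^2}\cR_1\cR_2\cR_1
  &=\Phi_4\Phi_2\,\Phi_6\Phi_7L_4\,\underline{\Phi_{-4}\Phi_5\Phi_4}\,
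    \Phi_9\Phi_{-7}\Phi_{-5}\,\Phi_2\Phi_{-4}L_4L_7\\
  &=\Phi_4\Phi_2\,\underline{\Phi_6\Phi_7\Phi_{-6}}\,L_4\theta_4\Phi_9\,
    \underline{\Phi_5\Phi_{-7}\Phi_{-5}}\,\Phi_2\Phi_{-4}L_4L_7\\
  &=\Phi_4\Phi_7\Phi_2\,\theta_6L_4\theta_4\,\underline{\Phi_7\Phi_9\Phi_{-7}}\,
    \theta_5\,\Phi_2\Phi_{-4}\Phi_{-7}L_4L_7\\
  &=\Phi_4\Phi_7\,\Phi_2\Phi_9\,\bigl(\theta_6L_4\theta_4\theta_7\theta_5\bigr)\,
    \Phi_2\Phi_9\,\Phi_{-4}\Phi_{-7}\,L_4L_7 .
\end{align*}
Everything outside the parentheses is invariant.
For the Gaussian inside, put $\widehat{h}=\frac12(\y_5-\y_6)$.
By~\eqref{theta},
\[
  \theta_6=\E^{-\pi\I c^2/4}\,\theta(\widehat{h})\,\E^{\pi\I c\widehat{h}},\qquad
  \theta_5=\E^{-\pi\I c^2/4}\,\E^{-\pi\I c\widehat{h}}\,\theta(\widehat{h}),\qquad
  L_4\theta_4=\E^{\pi\I c^2}\theta(\y_4+c).
\]
Conjugation by $\E^{\pi\I c\widehat{h}}$ shifts $\y_4$ by $-c/2$ and $\y_7$ by $c/2$.
Hence
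\[
  \theta_6L_4\theta_4\theta_7\theta_5
  =\E^{\pi\I c^2/2}\,\theta(\widehat{h})\,\theta(\y_4+\tfrac c2)\,\theta(\y_7+\tfrac c2)\,\theta(\widehat{h}).
\]
The reflection sends $\widehat{h}$ to $-\widehat{h}$, and $\theta$ is even.
So this factor is invariant too, and~\eqref{braidR} follows.

\section{Proof of~\eqref{braidT}}\label{app:T}

We use the familiar device of generating a module from vacuum vectors by intertwining operators, as one does for Verma modules.
It suffices to work on~$W_3$, where we put
\[
  G_a=Z_a\,(\beta X_a^{-1}-1)\,X_{a-1}^{-1}\cdots X_1^{-1}\qquad(a=1,2,3).
\]
We first show that
\begin{equation}\label{intertwine}
  \T_aG_a=\beta\,G_{a+1}\T_a\qquad(a=1,2).
\end{equation}
Both cases reduce to $a=1$ on two strands.
Apply the two sides to $\ket{k,\ell}$ and take the coefficient of $\ket{i,j}$.
Define $r,s,t,m$ by~\eqref{rst} with $k+1$ in place of~$k$, and let $C_{r,s,t}=0$ when an index is negative.
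By~\eqref{T}, the two coefficients divided by $\beta$ are
\begin{align*}
  Q^{-k-1}\,(C_{r,s,t}-\alpha C_{r-1,s,t})&=C_{r,s,t}\,\frac{Q^{-k-1}(Q^r-Q^m)}{1-Q^m},\\
  Q^{-j}\,(\beta C_{r,s-1,t}-C_{r,s,t-1})&=C_{r,s,t}\,\frac{Q^{-j}(Q^{-t}-Q^s)}{1-Q^m}.
\end{align*}
Both numerators equal $Q^{-i}-Q^{-\ell}$, which proves~\eqref{intertwine}.

Clearly $\T_2$ commutes with $G_1$.
Also $\T_1$ commutes with $X_1X_2$, and hence with~$G_3$.
So~\eqref{intertwine} shows that $A=\T_1\T_2\T_1-\T_2\T_1\T_2$ satisfies $AG_1=\beta^2G_3A$.
Consequently, if $A$ annihilates $\ket{k_1,k_2,k_3}$, then it annihilates $\ket{k_1+1,k_2,k_3}$.

The reflection $\ket{k_1,k_2,k_3}\mapsto\ket{-k_3,-k_2,-k_1}$ exchanges $\T_1$ with $\T_2$ and $\alpha$ with~$\beta$.
The same implication therefore holds for $\ket{k_1,k_2,k_3-1}$.
These two steps lead to every basis vector of $W_3$ from the vectors $\ket{k,k,k}$, which are fixed by $\T_1$ and~$\T_2$.
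Hence $A=0$.

\begin{thebibliography}{99}

\bibitem{BR} V.~V. Bazhanov and N.~Yu. Reshetikhin, \emph{Remarks on the quantum dilogarithm}, J. Phys. A \textbf{28} (1995), 2217--2226.

\bibitem{BT} A.~G. Bytsko and J. Teschner, \emph{R-operator, co-product and Haar-measure for the modular double of $U_q(\mathfrak{sl}(2,\mathbb{R}))$}, Commun. Math. Phys. \textbf{240} (2003), 171--196.

\bibitem{CD} D. Chicherin and S. Derkachov, \emph{The R-operator for modular double}, arXiv:1309.0803.

\bibitem{Fad} L.~D. Faddeev, \emph{Modular double of a quantum group}, arXiv:math/9912078.

\bibitem{FK} L.~D. Faddeev and R.~M. Kashaev, \emph{Quantum dilogarithm}, Mod. Phys. Lett. A \textbf{9} (1994), 427--434.

\bibitem{FKV} L.~D. Faddeev, R.~M. Kashaev and A.~Yu. Volkov, \emph{Strongly coupled quantum discrete Liouville theory. I}, Commun. Math. Phys. \textbf{219} (2001), 199--219.

\bibitem{FG} V.~V. Fock and A.~B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009), 223--286.

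\bibitem{HI13} K. Hikami and R. Inoue, \emph{Braids, complex volume, and cluster algebra}, arXiv:1304.4776.

\bibitem{HI} K. Hikami and R. Inoue, \emph{Braiding operator via quantum cluster algebra}, arXiv:1404.2009.

\bibitem{Kas95} R.~M. Kashaev, \emph{A link invariant from quantum dilogarithm}, Mod. Phys. Lett. A \textbf{10} (1995), 1409--1418.

\bibitem{Kas96} R.~M. Kashaev, \emph{Heisenberg double and pentagon relation}, arXiv:q-alg/9503005.

\bibitem{Kas97} R.~M. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), 269--275.

\bibitem{Kas00} R.~M. Kashaev, \emph{On the spectrum of Dehn twists in quantum Teichm\"uller theory}, arXiv:math/0008148.

\bibitem{KN} R.~M. Kashaev and T. Nakanishi, \emph{Classical and quantum dilogarithm identities}, SIGMA \textbf{7} (2011), 102.

\bibitem{Kos} A. Kosyak, \emph{The Lawrence--Krammer representation is a quantization of the symmetric square of the Burau representation}, arXiv:1609.06663.

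\bibitem{Mar} J. Martel, \emph{Colored version for Lawrence representations}, arXiv:2004.00977.

\bibitem{McP} C. McPhail-Snyder, \emph{A lift of Baxter's cyclic summation identity with applications to quantum topology}, arXiv:2611.16987.

\bibitem{MR} C. McPhail-Snyder and N. Reshetikhin, \emph{The holonomy braiding for $\mathcal{U}_\xi(\mathfrak{sl}_2)$ in terms of geometric quantum dilogarithms}, arXiv:2509.02354.

\bibitem{MM} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), 85--104.

\bibitem{Oli} G. Olive, \emph{Generalized powers}, Amer. Math. Monthly \textbf{72} (1965), 619--627.

\end{thebibliography}

\end{document}
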